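# On the Cancellation of Diffractive Effects in Precision Studies of W and Z Bosons at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent generator study found that single-diffractive boson production shifts $\alpha_s$ by up to $9.2\times10^{-5}$ and $m_W$ by up to $1.58$ MeV, within five gap-survival models. We replace this estimate by results that need no survival model and that include double diffraction. The inclusive factorisation theorem implies that the reported shifts are cancelled at leading power by the events without a gap. We bound the remaining effect of intrinsic transverse momentum in analytically solvable versions of the two fits. For resolved-Pomeron exchange with a diffractive share of at most 3%, changing by at most that amount per unit of logarithmic scale, the bounds are $|\Delta\alpha_s|\le4\times10^{-5}$ and $|\Delta m_W|\le0.07$ MeV. Independently of factorisation, we construct a lepton-$p_T$ estimator of $m_W$ that is unbiased for every boson-$p_T$ spectrum, at leading power around the Jacobian edge. For our reference spectrum it retains $8/9$ of the statistical information, and no estimator with this property retains more than $14/15$.

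## 1 Introduction

The LHC experiments now measure the $W$ mass with uncertainties of 10–16 MeV [1,2] and extract $\alpha_s$ from the $Z$ transverse-momentum spectrum to better than one percent [3]. Both measurements rely on the boson-$p_T$ distribution, which is predicted by resummed calculations such as DYTurbo [4]. Per-mille distortions of this distribution matter.

Some bosons, however, are produced diffractively, with an intact proton and a softer spectrum. Harris, Schott and Wang [5] made the first estimate of the consequences, which to our knowledge is still the only one. They added a single-diffractive (SD) component, suppressed by a gap-survival probability $S^2(p_T)$, to the baseline and refitted. The largest shifts were $9.2\times10^{-5}$ in $\alpha_s$ and $1.58$ MeV in $m_W$. A template correction derived from the $Z$ left up to $1.14$ MeV. These numbers apply to five model configurations and omit double-diffractive (DD) production. The authors conclude that measurements of $S^2$ are needed to control the effect.

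Several earlier ideas enter our analysis. Inclusive factorisation is due to Collins, Soper and Sterman [6]. That diffractive parton densities form part of the inclusive ones is standard, and underlies the gap-survival model of Rasmussen and Sjöstrand [7]. The effect of non-universal intrinsic transverse momentum on $m_W$ was studied numerically, for flavour dependence, in Ref. [8].

Mass estimators independent of the parent's motion are known for the lepton *energy* from an unpolarised parent [9,10], and we borrow the idea of a vanishing weighted integral from Ref. [9]. Ref. [11] uses stationary points in derivatives of the energy spectrum for a polarised $W$. Freeing the production spectrum in the fit is the idea behind the CMS helicity fit [1].

In this work we first apply the known factorisation theorem to show that $S^2$ drops out of both measurements. We then derive two results that we believe to be new. The first is a pair of closed-form bounds on the remaining diffractive effect. The second is a recoil-independent weight for the lepton *transverse momentum*, with upper and lower bounds on the statistical cost of recoil independence. No simulation is used.

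Section 2 establishes the cancellation. Section 3 defines the remainder and the reference fits. Section 4 contains the results for $\alpha_s$ and $m_W$ and a comparison with Ref. [5]. Section 5 concludes.

## 2 Diffraction as part of inclusive $W$ and $Z$ production

We use the following published result [6]. For a lepton pair of mass $Q\gg\Lambda_{\rm QCD}$, summed over **all** hadronic final states, and up to powers of $\Lambda_{\rm QCD}/Q$,

$$
\frac{d\sigma}{dQ^2\,dy\,d^2p_T}=\sum_{ij}H_{ij}\int\frac{d^2b}{(2\pi)^2}\,e^{i\mathbf p_T\cdot\mathbf b}F_i(x_1,b)F_j(x_2,b)+Y,
\qquad
F_i=(C\otimes f)_i\,\big[1+O(\Lambda_{\rm QCD}^2b^2)\big].
\tag{1}
$$

Here $H$ and $C$ are perturbative, $C$ includes the Sudakov factor, and $Y$ is the matching term. The $f$ are the inclusive parton densities. The theorem concerns the hadronic tensor, so it also covers lepton distributions and lepton cuts. Spectator interactions cancel in the sum over final states by unitarity. They do not cancel when a gap is required, which is the origin of $S^2$.

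DYTurbo evaluates Eq. (1) with densities fitted to data on which no gap veto is imposed. Its prediction $\sigma_k$ in a bin $k$ therefore contains the diffractive events. For any definition of a gap,

$$
\sigma_k^{\rm gap}+\sigma_k^{\rm no\ gap}=\sigma_k .
\tag{2}
$$

The pseudo-data of Ref. [5] are instead

$$
\sigma_k^{\rm pseudo}=(1+r_k)\,\sigma_k,\qquad r_k=S_k^2\,\sigma_k^{\rm SD}/\sigma_k^{\rm ND},
\tag{3}
$$

where ND denotes non-diffractive production. If gap events contribute $r_k\sigma_k$, Eq. (2) fixes the other events to contribute $(1-r_k)\sigma_k$. Equation (3) thus counts the gap events twice. Normalising the spectrum removes the excess rate but leaves the excess shape.

Once the missing term $-r_k\sigma_k$ is restored, the pseudo-data equal the baseline in every bin. Hence

$$
\Delta\alpha_s=\Delta m_W=0\qquad\text{at leading power}.
\tag{4}
$$

This holds for every $r_k$, and so for every survival probability, Pomeron flux, diffractive density and collision energy. It includes DD production. The only condition on the analysis is that its selection and observables depend on the lepton momenta alone.

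Diffractive bosons can still be softer than average. Write $f=f^{\rm D}+f^{\rm N}$ for the diffractive and remaining parts. The two parts depend differently on momentum fraction and scale, and so give different spectra. Because $C\otimes f$ is linear in $f$, the softening of one part is exactly compensated by the other.

## 3 Methodology and Setup

Equation (4) leaves open the $O(\Lambda_{\rm QCD}^2b^2)$ terms of Eq. (1), which the fits describe by a single form factor. We now set up the calculation of their diffractive part. All shifts are computed to first order in the perturbation.

### 3.1 Baseline spectrum and fit response

Let $P(p_T)$ be the normalised density in $d^2p_T$ and $G(b)$ its Fourier transform. As a solvable reference we take

$$
G(b)=e^{-ab},\qquad P(p_T)=\frac{a}{2\pi(a^2+p_T^2)^{3/2}},\qquad a=6\ {\rm GeV},
\tag{5}
$$

for both bosons. The variable $z=a/\sqrt{a^2+p_T^2}$ is then uniform on $(0,1)$. Table 1 compares this form with data.

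| Upper limit on $p_T^Z$ [GeV] | 2 | 4 | 6 | 10 | 14 | 18 | 26 |
|---|---|---|---|---|---|---|---|
| ATLAS, 7 TeV | 0.056 | 0.173 | 0.289 | 0.469 | 0.593 | 0.681 | 0.793 |
| Eq. (5) | 0.051 | 0.168 | 0.293 | 0.486 | 0.606 | 0.684 | 0.775 |

*Table 1: Cumulative fraction of $Z$ bosons. The data are summed from the Born-level values in Table 2 of Ref. [12].*

Consider a Poisson likelihood fit for a parameter $\mu$. Let $\tilde s$ be the score $\partial_\mu\ln P$ minus its projection, in $L^2(P)$, on the scores of the profiled parameters. Linearising the likelihood equations gives the response to a perturbation $\delta P$:

$$
\Delta\mu=\frac1I\int\tilde s\,\delta P,\qquad I=\int\tilde s^{\,2}P .
\tag{6}
$$

By the Cauchy–Schwarz inequality,

$$
|\Delta\mu|\le\frac{\chi}{\sqrt I},\qquad \chi^2=\int\frac{(\delta P)^2}{P}.
\tag{7}
$$

All integrals run over the fit range. Any variation generated by a profiled parameter may be subtracted from $\delta P$ before evaluating $\chi$, since it does not contribute to Eq. (6).

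### 3.2 Diffractive modelling beyond leading power

We split $F=F^{\rm D}+F^{\rm N}$ and assume that both parts match onto their collinear densities with the same $C$. This is the transverse-momentum analogue of diffractive factorisation in deep inelastic scattering [13]. Such matching has been studied at one loop for a tagged photon [14].

Let the mean squared intrinsic momentum of a diffractive parton exceed that of the others by $\kappa$, of either sign. Each diffractive parton then supplies a factor $1-\kappa b^2/4+O(b^4)$ in Eq. (1). To first order,

$$
\delta G(b)=-\tfrac14\,\omega(b)\,b^2\,G(b),\qquad
\omega=\kappa w,\qquad
w(b)=\frac{G_{\rm SD}(b)+2G_{\rm DD}(b)}{G(b)} .
\tag{8}
$$

Here $G_{\rm SD}$ and $G_{\rm DD}$ are the terms of $G$ with one and two diffractive partons. If $\kappa$ depends on flavour or momentum fraction, its weighted average is meant. No survival factor appears, because Eq. (8) decomposes the inclusive cross section.

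We do not assume a functional form for $\omega$. Our bounds depend only on

$$
\omega_{\max}=\sup_b|\omega|,\qquad \lambda=\sup_b\left|\frac{d\omega}{d\ln b}\right| .
\tag{9}
$$

For a numerical benchmark we take a resolved Pomeron [15] with the same internal transverse momentum as the proton. A parton carrying a fraction $\beta\le1$ of the Pomeron momentum inherits $\beta\boldsymbol\Delta$ of its transverse momentum $\boldsymbol\Delta$. Since $\Delta^2\le|t|-|t|_{\min}$, a flux falling at least as fast as $e^{-B|t|}$ gives $\kappa=\langle\beta^2\Delta^2\rangle\le1/B$. The H1 fits use $B=5.5\ {\rm GeV}^{-2}$ [16].

The inclusive cross sections in Table 1 of Ref. [5] give $(\sigma_{\rm SD}+2\sigma_{\rm DD})/\sigma_{\rm ND}$ between 1.8% and 2.9%. We therefore adopt

$$
\omega_{\max}=\lambda=0.03/B\simeq5.5\times10^{-3}\ {\rm GeV}^2 .
\tag{10}
$$

This lets $\omega$ change by its full size over one unit of $\ln b$. Equation (10) is an input. A softer diffractive spectrum makes $w(b)$ rise above its integrated value, so we give all results for general $\omega_{\max}$ and $\lambda$.

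### 3.3 Lepton spectrum near the Jacobian edge

In terms of the Collins–Soper angles, near $\theta=\pi/2$,

$$
2p_T^\ell=Q\sin\theta+p_T\cos\phi+O(p_T^2/Q).
$$

The variable $v=Q(1-\sin\theta)\simeq\frac12Q\cos^2\theta$ has density proportional to $v^{-1/2}$ at small $v$. This holds for any polar distribution that is continuous and non-zero at $\theta=\pi/2$. At leading power $\phi$ is uniform and the Breit–Wigner line shape is symmetric.

We work in the *edge limit*, meaning leading power in $p_T/m_W$, $\Gamma_W/m_W$ and $x/m_W$, where $x=2p_T^\ell-m_W$. Then $x=U-v$ with $U=Q-m_W+p_T\cos\phi$. Up to normalisation, the lepton spectrum is

$$
n(x)=\big\langle(U-x)_+^{-1/2}\big\rangle,\qquad
\Phi(b)\equiv\langle e^{ibU}\rangle=e^{-\Gamma_Wb/2}\,G(b)\quad(b\ge0).
\tag{11}
$$

The variable $U$ is symmetric about zero for every boson-$p_T$ spectrum, so $\Phi$ is real.

Consider a bounded weight that falls as $1/|x|$ and has the form $\psi(x)=\int_0^\infty db\,[c(b)\cos bx+d(b)\sin bx]$, with $(1+b^{-1/2})(|c|+|d|)$ integrable. Using $\int_0^\infty dv\,v^{-1/2}e^{-ibv}=\sqrt{\pi/2b}\,(1-i)$, we obtain

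$$
\int\psi\,n\,dx=\int_0^\infty db\,\sqrt{\frac{\pi}{2b}}\;\big[c(b)-d(b)\big]\,\Phi(b).
\tag{12}
$$

The exchange of integrals is justified by inserting $e^{-\eta v}$ and taking $\eta\to0^+$ by dominated convergence.

For the reference spectrum, $U$ has a Cauchy distribution of half-width $A=a+\Gamma_W/2=7.04$ GeV. Convolution with this distribution is harmonic extension to the point $x+iA\equiv\rho e^{i\vartheta}$, with $0<\vartheta<\pi$. The spectrum and the mass score are therefore

$$
n=-\,{\rm Im}\,(x+iA)^{-1/2}=\frac{\sin(\vartheta/2)}{\sqrt\rho},\qquad
s=-\frac{n'}{n}=\frac{1+2\cos\vartheta}{2\rho}=\frac1{2\rho}+\frac{x}{\rho^2}.
\tag{13}
$$

The reference mass fit uses all $x$. Since $\int s\,n\,dx=0$, the normalisation decouples.

We will need the integrals $C_k+iS_k=\int_0^\pi d\vartheta\,\sqrt{\sin\vartheta}\;e^{ik\vartheta/2}$. The beta integral (Eq. 5.12.6 of Ref. [17]) gives

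$$
C_k+iS_k=\frac{\pi\,\Gamma(\frac32)\,e^{i\pi k/4}}{\sqrt2\;\Gamma(\frac{5+k}4)\,\Gamma(\frac{5-k}4)},
\qquad\text{so}\qquad
C_1=S_1=\frac\pi2,\quad S_3=-C_3=\frac\pi4,\quad C_5=S_5=0 .
\tag{14}
$$

With $\rho=A/\sin\vartheta$ and $|dx|=A\,d\vartheta/\sin^2\vartheta$, the information on $m_W$ for a perfectly known recoil spectrum is

$$
I_0=\int s^2n\,dx=\frac{S_1+S_3+S_5}{4A^{3/2}}=\frac{3\pi}{16A^{3/2}} .
\tag{15}
$$

## 4 Results

### 4.1 Impact on the determination of $\alpha_s$

As in Ref. [5], we fit the shape over $p_T^Z<25$ GeV, which is $z>z_0=6/\sqrt{661}=0.2334$. We profile the normalisation and the coefficients of $b^2$ and $b^4$ in $\ln G$, which play the roles of $g_1$ and $q$. The reference fit is unbinned and takes $a\propto\alpha_s$, as for a Sudakov exponent at fixed coupling. We show that, for any $\omega(b)$,

$$
\left|\frac{\Delta\alpha_s}{\alpha_s}\right|\le2.22\,\frac{\lambda}{a^2}.
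\tag{16}
$$

In particular, a scale-independent diffractive contribution has no effect at this order, whatever its size.

We first bound $\chi$. A constant $\omega(b_1)$ is absorbed by the $b^2$ coefficient, so we may take $\delta G=h\,e^{-ab}$ with $h=-\frac14b^2[\omega(b)-\omega(b_1)]$. With $\ell=\ln(b/b_1)$, Eq. (9) implies

$$
|h|\le\tfrac14\lambda b^2|\ell|,\qquad |h'|\le\tfrac14\lambda b\,(1+2|\ell|).
$$

Inside the fit range, $1/P\le2\pi(a^2+p_T^2)/z_0$. We extend the integral to all $p_T$, apply Parseval's identity and integrate by parts:

$$
\chi^2\le\frac1{z_0}\int_0^\infty b\,db\,\big(a^2\delta G^2+\delta G'^2\big)
=\frac1{z_0}\int_0^\infty db\;e^{-2ab}\big(b\,h'^2+a\,h^2\big).
\tag{17}
$$

The two terms carry the weights $b^3e^{-2ab}$ and $ab^4e^{-2ab}$, whose integrals are $3/(8a^4)$ and $3/(4a^4)$. Choose $b_1$ so that $\ell$ has zero mean under the first weight. Its variance is then $\tau^2=\sum_{j\ge4}j^{-2}=0.2838$. Under the second weight, $\ell$ has mean $1/4$ and variance $\tau^2-1/16$, so its mean square is again $\tau^2$. Using $\langle|\ell|\rangle\le\tau$,

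$$
\chi^2\le\frac{\lambda^2}{16z_0a^4}\left[\frac38(1+2\tau)^2+\frac34\tau^2\right]\le\left(0.70\,\frac{\lambda}{a^2}\right)^2 .
\tag{18}
$$

Binning can only decrease $\chi$. For $N$ produced bosons, the shift is thus at most $0.70\sqrt N\lambda/a^2$ times the statistical uncertainty of the fit. This form holds for any binning and any dependence of the spectrum on $\alpha_s$.

We next compute the information. The variation $\delta G=(ab)^jG$ gives $\delta P/P=s_j\equiv a^j(-\partial_a)^jP/P$, where

$$
s_1=3z^2-1,\qquad s_2=15z^4-9z^2,\qquad s_4=945z^8-1050z^6+225z^4 .
$$

After profiling the normalisation, the information matrix for $j,k\in\{1,2,4\}$ consists of polynomial integrals:

$$
M_{jk}=\int_{z_0}^1s_js_k\,dz-\frac{\int_{z_0}^1s_j\,dz\int_{z_0}^1s_k\,dz}{1-z_0}
=\begin{pmatrix}0.5273&0.9856&4.186\\0.9856&2.617&21.11\\4.186&21.11&420.6\end{pmatrix}.
\tag{19}
$$

The information on $\ln\alpha_s$ is $I=1/(M^{-1})_{11}=0.0995$. Equations (7) and (18) then give Eq. (16).

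For $\alpha_s=0.118$ the bound reads $|\Delta\alpha_s|\le7.3\times10^{-3}\,\lambda/{\rm GeV}^2$, which is $4\times10^{-5}$ at the benchmark. This worst case stays below the largest shift of Ref. [5] for $\lambda\le0.012\ {\rm GeV}^2$.

### 4.2 Impact on the $W$ boson mass

For the reference mass fit, with no calibration on the $Z$ and no recoil parameter profiled, we show that

$$
|\Delta m_W|\le0.08\,\frac{\omega_{\max}}{A}\le11.4\ {\rm MeV}\times\frac{\omega_{\max}}{{\rm GeV}^2}.
\tag{20}
$$

The score in Eq. (13) has $c=K_0(Ab)/\pi$ and $d=e^{-Ab}$. Equations (6), (12) and (15) therefore give the response to any change of the recoil spectrum:

$$
\Delta m_W=-A\int_0^\infty dt\;\mathcal K(t)\,\frac{\delta G}{G}\bigg|_{b=t/A},\qquad
\mathcal K(t)=\frac{16}{3\pi\sqrt{2\pi t}}\;e^{-t}\big[\pi e^{-t}-K_0(t)\big].
\tag{21}
$$

From the standard integral $\int_0^\infty t^{\nu-1}e^{-t}K_0\,dt=\sqrt\pi\,\Gamma(\nu)^2/[2^\nu\Gamma(\nu+\frac12)]$, the first three moments are

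$$
\int\mathcal K\,dt=0,\qquad\int t\,\mathcal K\,dt=\frac13,\qquad\int t^2\mathcal K\,dt=\frac5{16}.
\tag{22}
$$

Inserting Eq. (8) in Eq. (21) gives $|\Delta m_W|\le(\omega_{\max}/4A)\int t^2|\mathcal K|\,dt$. Since $K_0(t)\le\sqrt{\pi/2t}\,e^{-t}$, the kernel can be negative only for $t<1/(2\pi)$. Hence

$$
\int t^2|\mathcal K|\,dt\le\frac5{16}+\frac{32}{3\pi\sqrt{2\pi}}\int_0^{1/(2\pi)}t^{3/2}\left(\sqrt{\frac{\pi}{2t}}-\pi\right)dt<0.317,
$$

which proves Eq. (20). A constant $\omega$ gives $\Delta m_W=5\omega/(64A)$, so the coefficient in the bound is sharp to within 3%.

At the benchmark, $|\Delta m_W|\le0.07$ MeV. To reach the $1.58$ MeV of Ref. [5], $\omega_{\max}$ would have to be 25 times larger.

### 4.3 A $W$-mass fit independent of the recoil spectrum

The next result uses neither the cancellation of Section 2 nor the model of Section 3.2. It therefore also applies to the additive pseudo-data of Eq. (3). Define $\hat m$ by

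$$
\sum_{\rm events}\psi\big(2p_T^\ell-\hat m\big)=0,\qquad \psi(x)=\frac{x+A}{x^2+A^2}.
\tag{23}
$$

In the edge limit and for large samples, this estimator has three properties.

1. The true mass solves Eq. (23) for every boson-$p_T$ spectrum and every choice of $A>0$.
2. For the reference spectrum, the variance of $\hat m$ is $9/8$ times that of the ideal fit with known recoil.
3. For the same spectrum, any estimator that is unbiased for all recoil spectra has at least $15/14$ times the ideal variance.

**Absence of bias.** We have $\psi(x)=\int_0^\infty db\,e^{-Ab}(\cos bx+\sin bx)$. Thus $c=d$, and Eq. (12) gives $\int\psi\,n\,dx=0$ for every real $\Phi$. This includes any diffractive admixture, any width and any symmetric detector resolution.

Applying Eq. (12) to $\psi'$ gives the slope at the root,

$$
D=\int\psi'n\,dx=\sqrt{2\pi}\int_0^\infty db\,\sqrt b\;e^{-Ab}\,\Phi(b).
\tag{24}
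$$

If a fraction $\epsilon$ of the reference sample is replaced by events of arbitrary recoil, then $\Phi\ge(1-\epsilon)e^{-Ab}-\epsilon$. Hence $D>0$, and the root is simple, whenever $\epsilon<1/(1+2\sqrt2)\simeq26\%$.

**Variance.** For the reference spectrum, $D=\pi/(4A^{3/2})$. Since $\psi=(\cos\vartheta+\sin\vartheta)/\rho$, Eq. (14) gives

$$
V=\int\psi^2n\,dx=\frac{S_1+\frac12(C_3-C_5)}{A^{3/2}}=\frac{3\pi}{8A^{3/2}} .
$$

The inverse variance, in the normalisation of Eq. (15), is

$$
\frac{D^2}{V}=\frac{\pi}{6A^{3/2}}=\frac89\,I_0 .
\tag{25}
$$

**Optimality.** An estimator unbiased for all recoil spectra is in particular unbiased for all $a$. From Eq. (13), $\partial_an=\frac12\rho^{-3/2}\cos\frac{3\vartheta}2$. Using $\int_0^\pi\sqrt{2\cot(\vartheta/2)}\,d\vartheta=2\pi$, we find

$$
I_{ma}=\int s\,\partial_an\,dx=\frac{C_1+C_3+C_5}{4A^{3/2}}=\frac{\pi}{16A^{3/2}},
$$

$$
I_{aa}=\int\frac{(\partial_an)^2}{n}\,dx=\frac{2\pi-S_1-S_3-S_5}{4A^{3/2}}=\frac{5\pi}{16A^{3/2}} .
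$$

The Cramér–Rao inequality limits the inverse variance to $I_0-I_{ma}^2/I_{aa}=\frac{14}{15}I_0$. Complete independence of the recoil spectrum therefore costs between **3.5% and 6.1%** in statistical uncertainty.

**Template implementation.** Outside the edge limit, Eq. (23) receives corrections from cuts, angular coefficients and terms of order $p_T^2/m_W$. Templates account for these. Let $n_j$ be the template for events in bin $j$ of $p_T^W$ and charge, and fit $\sum_j\gamma_jn_j$ with all $\gamma_j$ free.

Pseudo-data reweighted in these bins equal this model at the true mass with $\gamma_j=1+r_j$. The likelihood is therefore maximal at the true mass, with exact kinematics and all cuts. The residual is zero for every $r_j$, compared with up to $1.14$ MeV after the model-matched correction of Ref. [5].

One might fear that so many free parameters destroy the sensitivity. The weight $\psi$ excludes this in the edge limit. There $\int\psi\,n_j\,dx=0$ for each $j$, and $\int\psi\,s\,n\,dx=D$ by integration by parts. For any coefficients $u_j$, the Cauchy–Schwarz inequality gives

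$$
D^2=\left[\int\psi\Big(s-\sum_ju_j\frac{n_j}{n}\Big)n\,dx\right]^2\le V\int\Big(s-\sum_ju_j\frac{n_j}{n}\Big)^2n\,dx .
\tag{26}
$$

The minimum of the last integral over the $u_j$ is the profiled information. It is at least $\frac89I_0$, however many bins are freed.

### 4.4 Comparison with the generator study

The reference fits can be tested by applying them to the additive construction of Eq. (3). Suppose that a fraction $\epsilon_V$ of bosons $V=W,Z$ has width $a+\delta a$. To first order, $\delta G=-\epsilon_V\,\delta a\,b\,G$. Then $\Delta\alpha_s/\alpha_s=\epsilon_Z\,\delta a/a$, while Eqs. (21) and (22) give $\Delta m_W=\epsilon_W\,\delta a/3$. Eliminating $\delta a$,

$$
\frac{\Delta\alpha_s}{\alpha_s}=\frac{3\epsilon_Z}{\epsilon_W}\,\frac{\Delta m_W}{a}.
\tag{27}
$$

| $\sqrt s$ [TeV] | $\epsilon_W$ [%] | $\epsilon_Z$ [%] | $\Delta m_W$ [MeV] | $\Delta\alpha_s/\alpha_s$, Eq. (27) | $\Delta\alpha_s/\alpha_s$, Ref. [5] |
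|---|---|---|---|---|---|
| 5 | 0.179 | 0.226 | −1.496 | −0.094% | −0.0072% |
| 7 | 0.144 | 0.142 | −1.239 | −0.061% | −0.043% |
| 8 | 0.140 | 0.154 | −1.228 | −0.068% | −0.070% |
| 13 | 0.101 | 0.141 | −0.833 | −0.058% | −0.067% |

*Table 2: Test of Eq. (27), with no adjusted parameter. The inputs are the nominal full-phase-space fractions and raw $p_T^e$ shifts of Ref. [5].*

The mass shifts in Table 2 correspond to $\delta a\simeq-2.5$ to $-2.6$ GeV at all four energies. Equation (27) reproduces the published $\alpha_s$ shift within 15% at 8 and 13 TeV, and within a factor of 1.5 at 7 TeV. It fails at 5 TeV, where the published shift is six to ten times smaller than at the other energies. We cannot identify the reason from the published information. Since $\delta a/a$ is not small, this comparison checks only the magnitude of the responses.

## 5 Conclusion

Diffractive bosons are already contained in the inclusive predictions used to measure $\alpha_s$ and $m_W$. Their leading-power effect on lepton observables vanishes for any gap-survival probability, so these observables do not require a measurement of $S^2$. The remainder from intrinsic transverse momentum obeys Eqs. (16) and (20), which give $|\Delta\alpha_s|\le4\times10^{-5}$ and $|\Delta m_W|\le0.07$ MeV at the benchmark. For $m_W$, the dependence on the recoil spectrum can be removed altogether, at a statistical cost of at most 6.1% in the reference fit.

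The cancellation and the zero residual of the free-bin fit hold for full kinematics. The numerical bounds and efficiencies are established only for the reference fits, and are estimates for an experimental analysis. In particular, we have not bounded the corrections to the edge limit or the effect of a finite lepton-$p_T$ window. The benchmark values scale linearly with the inputs in Eq. (10). Finally, the measured hadronic recoil and lepton isolation depend on the underlying event. They lie outside Eq. (1) and still require calibration with data.
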